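\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\matR}{\mathbb{R}}
\newcommand{\matRP}{\mathbb{RP}}
\newcommand{\interior}[1]{{\rm int}(#1)}
\newcommand{\lk}{{\rm lk}}

\title{Complexity and Gromov norm of PL-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Martelli's inequality $\|M\|\leqslant c(M)$ between the Gromov norm of a closed PL manifold and the least number of vertices of its simple spines. In the universal cover, colour each simplex with any adjacent region of the complement of the spine. The barycentric subdivision then has at most one top simplex with distinct colours for each vertex of the spine, and antisymmetrization kills all the others.

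The argument needs no hypothesis on the fundamental group. It shows at the same time that closed aspherical manifolds have positive complexity, and it extends to manifolds whose boundary components have amenable fundamental groups.
\end{abstract}

\maketitle

\section*{Introduction}
The \emph{complexity} $c(M)$ of a compact PL manifold $M$ counts the vertices of its most economical simple spine. It was introduced by Matveev \cite{Mat} in dimension 3 and by Martelli \cite{Mar} in every dimension. The central lower bound of \cite{Mar} and its companion are the following:
\begin{description}
\item[Gromov norm] A closed manifold with virtually torsion-free fundamental group satisfies $\|M\|\leqslant c(M)$.
\item[asphericity] No closed manifold of complexity zero is aspherical.
\end{description}
The inequality is the reason why complexity is unbounded in high dimensions, and why it is finite-to-one on closed hyperbolic manifolds there. Martelli asks whether the hypothesis on the group can be dropped; it is still present in \cite{FFM}. We give here a short proof of both results, with no such hypothesis.

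The task is to turn a spine with $v$ vertices into a cycle of norm at most $v$. The strata of a spine need not be cells, so there is no dual triangulation to use. Martelli builds a substitute, the \emph{nerve}, by mapping $M$ to the order complex of the strata and taking a Stein factorization. He then shows that the nerve has the same fundamental group as $M$ in the absence of torsion, that it carries a fundamental class, and that its top-dimensional part is made of $v$ singular simplexes glued in pairs \cite[Sections 2.3--2.5 and 11]{Mar}. Antisymmetrization and Gromov's Mapping Theorem finish the proof.

We keep these last two steps and replace everything before them by a count of flags. Take any triangulation in which the spine is a subcomplex, pass to the universal cover, and colour each simplex with any complementary region of the spine that it touches. An $i$-simplex touches at most $n+1-i$ regions. If a flag $\sigma_0\subset\dots\subset\sigma_n$ has $n+1$ distinct colours, this bound is attained at every step. That forces $\sigma_0$ to be a vertex of the spine, and leaves only one choice for each of $\sigma_1,\ldots,\sigma_n$. Torsion plays no role, because the deck group always permutes the regions freely.

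The principle that simplexes with a repeated colour can be discarded is Gromov's Amenable Reduction Lemma \cite{Gro2}; see Alpert and Katz \cite[Lemma 4]{AK}, and \cite{CCM} for recent work on such colourings. We prove the cases we need, by the same antisymmetrization and averaging. The argument closest to ours is Alpert's \cite[Theorem 2 and Lemma 4]{Al}, from which we also borrow the word \emph{rainbow}. She colours a barycentric subdivision by the strata of a filtration. Applied to the strata of a simple spine, that recipe leaves $(n+1)!$ rainbow simplexes at each vertex and gives only $\|M\|\leqslant (n+1)!\,c(M)$. The new point here is that colouring by adjacent regions leaves at most one. The colouring rule is modelled on the one in Sperner's Lemma.

\subsection*{Structure of the paper}
The results are stated in Section \ref{main:section} and the definitions are recalled in Section \ref{spines:section}. The proof of the inequality consists of Sections \ref{colourings:section} and \ref{norm:section}. Section \ref{boundary:section} adapts it to manifolds with boundary, and Section \ref{consequences:section} treats aspherical and hyperbolic manifolds.

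\section{Main results} \label{main:section}
Throughout, $M$ is a compact connected PL manifold of dimension $n\geqslant 2$. (For the circle and the interval we have $c=1$ and there is nothing to prove.) We write $t(M)$ for the least number of $n$-simplexes needed to triangulate $M$. Results of \cite{Mar} are numbered as in its arXiv version of October 2008.

\subsection*{Closed manifolds}
The main theorem contains \cite[Theorem 13.2]{Mar}.
\begin{description}
\item[Gromov norm] Every closed $M$ satisfies $\|M\|\leqslant c(M)\leqslant t(M)$.
\end{description}
The right inequality is Proposition \ref{dual:prop} and the left one is Theorem \ref{norm:teo}. Beyond textbook topology, the proof quotes only the Mapping Theorem, for the same purpose as in \cite{Mar}. When $M$ is aspherical even that is unnecessary, and the same cycle yields \cite[Corollary 12.4]{Mar}.
\begin{description}
\item[asphericity] Every closed aspherical $M$ satisfies $c(M)\geqslant 1$.
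\end{description}
This is Corollary \ref{aspherical:cor}.

\subsection*{Manifolds with boundary}
Let $DM$ denote the double of $M$.
\begin{description}
\item[amenable boundary] If $\pi_1(N)$ has amenable image in $\pi_1(M)$ for each component $N$ of $\partial M$, then $\|DM\|\leqslant 2c(M)$. If each $\pi_1(N)$ is itself amenable, then $\|M\|\leqslant c(M)$.
\end{description}
This is Theorem \ref{boundary:teo}. The case $c(M)=0$ corresponds to \cite[Theorem 13.1]{Mar}; Remark \ref{boundary:rem} explains why the two hypotheses must be kept apart. As a consequence, cusps may be allowed in the finiteness theorem \cite[Corollary 14.3]{Mar}.
\begin{description}
\item[finiteness] In each dimension, a bound on the complexity leaves only finitely many homeomorphism types of complete hyperbolic manifolds of finite volume.
\end{description}
This is Corollary \ref{hyperbolic:cor}.

\section{Simple spines} \label{spines:section}
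\subsection{The local model}
Let $\Delta$ be the $n$-simplex, with barycentric coordinates $y_0,\ldots,y_n$. For a non-empty $J\subset\{0,\ldots,n\}$ we set
$$F_J=\big\{y\in\Delta \ \big|\ y_j=\max\nolimits_k y_k \text{ for all } j\in J\big\}.$$
This is a convex cell of dimension $n+1-|J|$. Let $\Pi$ be the union of the cells with $|J|\geqslant 2$, that is, the set where the largest coordinate occurs at least twice.

\begin{defn}
A compact subpolyhedron $P\subset\interior M$ is \emph{simple} if every point of $P$ has an open neighbourhood $U$ with a PL chart $(U,U\cap P)\cong(V,V\cap\Pi)$, where $V$ is open in $\interior\Delta$. The point is a \emph{vertex} if it corresponds to the barycenter of $\Delta$.
\end{defn}

These are the properly embedded simple polyhedra of Matveev \cite{Mat:special}, as in \cite[Definition 4.1]{Mar}, written in coordinates. We reserve the word ``vertex'' for this notion, and speak of the $0$-simplexes of a triangulation.

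\subsection{Complexity} \label{complexity:subsection}
A subpolyhedron $P\subset\interior M$ is a \emph{spine} if some manifold $M_0$ collapses onto it, where $M_0$ is obtained from $M$ by deleting the interiors of finitely many disjoint $n$-discs in $\interior M\setminus P$. The \emph{complexity} $c(M)$ is the least number of vertices of a simple spine.

The manifold $M_0$ is then a regular neighbourhood of $P$, so $M_0\setminus P\cong\partial M_0\times[0,1)$, see \cite[Chapter 3]{RS}. Putting the discs back, we get the only property of spines used in our lower bounds: \emph{each component of $M\setminus P$ is an open ball or a collar $N\times[0,1)$ of a boundary component $N$.}

\subsection{Triangulations}
The upper bound is the classical duality, which we include for completeness.

\begin{prop} \label{dual:prop}
If $M$ is closed then $c(M)\leqslant t(M)$.
\end{prop}
\begin{proof}
Triangulate $M$ and let $P$ be the union of the copies of $\Pi$ in the $n$-simplexes. It is the $(n-1)$-skeleton of the dual cell decomposition. A dual $n$-cell with a central ball removed collapses onto its boundary, so $P$ is a spine.

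Take $x\in P$. Let $y_0,\ldots,y_d$ be the barycentric coordinates that are maximal at $x$, and $\rho$ the corresponding $d$-simplex. Crushing $\rho$ to a point gives a simplicial map $q$ from the star $\rho*\lk(\rho)$ onto the cone over $\lk(\rho)$, which is an $(n-d)$-disc. Then $(y_1-y_0,\ldots,y_d-y_0,q)$ is a PL chart near $x$, in which $P$ is the set where the largest of $y_0,\ldots,y_d$ occurs at least twice. The model $\Pi$ has the same description, with $q=(y_{d+1},\ldots,y_n)$, near an interior point of $\Delta$ whose maximal coordinates are $y_0,\ldots,y_d$. So $P$ is simple. Its vertices are the points with $d=n$, namely the barycenters of the $n$-simplexes.
\end{proof}

\section{Colourings} \label{colourings:section}
Let $M$ be closed and $P\subset M$ be simple. Fix any triangulation $T$ of $M$ having $P$ as a subcomplex. We denote by $\widetilde P$ and $\widetilde T$ the lifts of $P$ and $T$ to the universal cover $\widetilde M$.

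\subsection{Regions}
A \emph{region} is a component of $\widetilde M\setminus\widetilde P$. It is a union of open simplexes, so its closure is a subcomplex. For a simplex $\sigma$ of $\widetilde T$, let $R(\sigma)$ be the set of regions whose closure contains $\sigma$. If $\sigma\subset\tau$ then $R(\sigma)\supset R(\tau)$. Taking for $\tau$ an $n$-simplex, we see that $R(\sigma)$ is never empty.

\begin{lemma} \label{local:lemma}
Let $\sigma$ be an $i$-simplex with $i<n$ and $|R(\sigma)|\geqslant n+1-i$.
\begin{enumerate}
\item We have $|R(\sigma)|=n+1-i$. If $i=0$, then $\sigma$ is a vertex of $\widetilde P$.
\item For each $A\in R(\sigma)$, exactly one $(i+1)$-simplex $\tau\supset\sigma$ satisfies $R(\tau)\supset R(\sigma)\setminus\{A\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $|R(\sigma)|\geqslant 2$, the simplex $\sigma$ lies in $\widetilde P$, and we can work in a chart around one of its interior points. The cells $F_J$ of dimension less than $i$ cannot cover an open subset of $\sigma$. Hence the chart contains a point $x\in\interior\sigma$ whose maximal coordinates are indexed by a set $J$ with $|J|\leqslant n+1-i$.

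If $V$ is a small convex open neighbourhood of $x$, then $V\setminus\Pi$ is the union of the convex sets
$$\{y\in V\ |\ y_j>y_k \text{ for all } k\neq j\},\qquad j\in J.$$
Each of them lies in a single region $A_j$, and every region in $R(\sigma)$ is one of the $A_j$. The hypothesis therefore forces $|J|=n+1-i$, and the $A_j$ are distinct and form the set $R(\sigma)$. If $i=0$, all the coordinates of $x$ are equal. This proves (1).

As the $A_j$ are distinct, we have $\overline{A_j}\cap V=F_{\{j\}}\cap V$. Let $A=A_a$. The simplexes $\tau$ with $R(\tau)\supset R(\sigma)\setminus\{A\}$ form the subcomplex $Q=\bigcap_{j\in J\setminus\{a\}}\overline{A_j}$, and
$$Q\cap V=\big\{y\in V\ \big|\ y_j=y_k\geqslant y_a \text{ for all } j,k\in J\setminus\{a\}\big\}.$$
So near $x$ the complex $Q$ is a half-space of dimension $i+1$, with $x$ on its boundary. Since $x$ is interior to the $i$-simplex $\sigma$, exactly one $(i+1)$-simplex of $Q$ contains $\sigma$.
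\end{proof}

\subsection{Rainbow flags}
A \emph{flag} is a chain $\sigma_0\subset\dots\subset\sigma_n$ of simplexes of $\widetilde T$ with $\dim\sigma_i=i$. The flags are the $n$-simplexes of the barycentric subdivision $\widetilde T'$.

\begin{defn}
A \emph{colouring} is any choice of a region $\kappa(\sigma)\in R(\sigma)$ for each simplex $\sigma$ of $\widetilde T$. A flag is \emph{rainbow} if its $n+1$ simplexes have distinct colours.
\end{defn}

\begin{prop} \label{rainbow:prop}
For every colouring, a rainbow flag starts at a vertex of $\widetilde P$ and is determined by that vertex.
\end{prop}
\begin{proof}
Let $\sigma_0\subset\dots\subset\sigma_n$ be rainbow and $i<n$. The set $R(\sigma_i)$ contains the $n+1-i$ distinct regions $\kappa(\sigma_i),\ldots,\kappa(\sigma_n)$. By Lemma \ref{local:lemma}-(1) it contains no others, and $\sigma_0$ is a vertex. It follows that
$$R(\sigma_{i+1})\supset\{\kappa(\sigma_{i+1}),\ldots,\kappa(\sigma_n)\}=R(\sigma_i)\setminus\{\kappa(\sigma_i)\},$$
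so $\sigma_i$ determines $\sigma_{i+1}$ by Lemma \ref{local:lemma}-(2).
\end{proof}

\begin{example}
Let $n=2$, and let three distinct regions $A,B,C$ meet at a vertex of colour $A$. A rainbow flag must continue with the edge separating $B$ from $C$. If this edge has colour $B$, the flag ends with the adjacent triangle in $C$, and vice versa.
\end{example}

\section{Gromov norm} \label{norm:section}
Chains have real coefficients, and the norm of a chain is the sum of the absolute values of its coefficients. The norm of a homology class is the infimum of the norms of the singular cycles representing it. For $M$ oriented, $\|M\|$ is the norm of $[M,\partial M]$.

For $M$ non-orientable, $\|M\|$ is half the norm of the orientation double cover. A simple spine lifts to a simple spine of that cover with twice as many vertices, so in all our estimates we may assume that $M$ is oriented.

\subsection{Alternating chains}
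Set $\Gamma=\pi_1(M)$. Let $E\Gamma$ be the usual contractible $\Delta$-complex whose $k$-simplexes are the tuples $(g_0,\ldots,g_k)\in\Gamma^{k+1}$, and let $B\Gamma$ be its quotient by the free left action of $\Gamma$, see \cite[Example 1B.7]{Ha}. Consider the chains
$$g_0\wedge\dots\wedge g_k=\frac1{(k+1)!}\sum_{p\in S_{k+1}}{\rm sgn}(p)\,\big(g_{p(0)},\ldots,g_{p(k)}\big)$$
in $E\Gamma$. Such a chain has norm at most $1$, and it vanishes if two of the $g_i$ coincide. Collecting the faces according to the omitted entry, we get
\begin{equation} \label{boundary:eqn}
\partial(g_0\wedge\dots\wedge g_k)=\sum_{i=0}^k(-1)^i\,g_0\wedge\dots\wedge\widehat{g_i}\wedge\dots\wedge g_k.
\end{equation}

\subsection{The inequality}
Let $f:M\to B\Gamma$ be a map inducing the identity on fundamental groups.

\begin{prop} \label{cycle:prop}
If $M$ is closed and oriented, the class $f_*[M]\in H_n(B\Gamma;\matR)$ is represented by a cycle of norm at most $c(M)$.
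\end{prop}
\begin{proof}
Take a simple spine $P$ with $c(M)$ vertices and a triangulation $T$ as in Section \ref{colourings:section}. The group $\Gamma$ acts freely on the simplexes of $\widetilde T$, so there is an equivariant colouring $\kappa$. The components of $M\setminus P$ are balls, so $\Gamma$ also acts freely on the regions, and there is an equivariant map from the set of regions to $\Gamma$. Let $g_\sigma\in\Gamma$ be the image of $\kappa(\sigma)$ under this map. On the simplexes of $\widetilde T'$ we set
$$\Phi(\sigma_0\subset\dots\subset\sigma_k)=g_{\sigma_0}\wedge\dots\wedge g_{\sigma_k}.$$

By (\ref{boundary:eqn}), this defines an equivariant chain map $\Phi:C_*(\widetilde T')\to C_*(E\Gamma)$ preserving the augmentations. The source consists of free $\matR\Gamma$-modules and the target is acyclic, so any two such maps are equivariantly chain homotopic \cite[Lemma I.7.4]{Br}. Another such map is induced by the lift of a cellular approximation of $f$. Hence $\Phi$ descends to a chain map $C_*(T')\to C_*(B\Gamma)$ which induces $f_*$ in homology.

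The class $[M]$ is a signed sum of the $n$-simplexes of $T'$, that is, of the $\Gamma$-orbits of flags. A flag that is not rainbow is sent to zero. A rainbow flag is sent to a chain of norm at most $1$, and by Proposition \ref{rainbow:prop} there are at most $c(M)$ orbits of these.
\end{proof}

We use Gromov's \emph{Mapping Theorem} \cite[Section 3.1]{Gro}, \cite{Iv} in the following form: a map between connected countable CW complexes that induces an isomorphism on fundamental groups preserves the norm of every real homology class.

\begin{teo} \label{norm:teo}
Every closed manifold $M$ satisfies $\|M\|\leqslant c(M)$.
\end{teo}
\begin{proof}
The Mapping Theorem and Proposition \ref{cycle:prop} give $\|M\|=\|f_*[M]\|\leqslant c(M)$.
\end{proof}

\begin{rem}
If $M$ is aspherical then $f$ is a homotopy equivalence, and the equality $\|M\|=\|f_*[M]\|$ does not need the Mapping Theorem.
\end{rem}

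\section{Amenable boundary} \label{boundary:section}
\subsection{Amenable regions}
The proof extends to regions with amenable stabilizers, on replacing group elements by averages. Call $\mu\in\matR\Gamma$ a \emph{probability} if its coefficients are non-negative with sum $1$. By F\o lner's criterion, given an amenable group $H$, finitely many elements $h\in H$, and $\varepsilon>0$, there is a probability $\nu\in\matR H$ with $\|h\nu-\nu\|\leqslant\varepsilon$ for all these $h$.

\begin{prop} \label{amenable:prop}
Let $M$ be closed and oriented, and let $P\subset M$ be simple with $v$ vertices. If the fundamental group of each component of $M\setminus P$ has amenable image in $\Gamma$, then $\|M\|\leqslant v$.
\end{prop}
\begin{proof}
Fix $T$ and an equivariant colouring $\kappa$. Let $A_1,\ldots,A_r$ represent the orbits of regions. Their stabilizers $H_1,\ldots,H_r$ are conjugate to the images in the statement, so they are amenable. Write $\kappa(\sigma)=g_\sigma A_{l(\sigma)}$, choosing $g_\sigma\in\Gamma$ equivariantly in $\sigma$.

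If $\sigma\subset\tau$ have the same colour, then $h=g_\sigma^{-1}g_\tau$ lies in $H_{l(\sigma)}$. It depends only on the orbit of the pair $(\sigma,\tau)$, so finitely many $h$ occur. Given $\varepsilon>0$, choose probabilities $\nu_l\in\matR H_l$ with $\|h\nu_l-\nu_l\|\leqslant\varepsilon$ for all those $h$ that lie in $H_l$, and set $\mu_\sigma=g_\sigma\nu_{l(\sigma)}$. Then $\|\mu_\sigma-\mu_\tau\|\leqslant\varepsilon$ whenever $\sigma\subset\tau$ have the same colour.

Extend $\wedge$ multilinearly to $\matR\Gamma$. It is alternating, it satisfies $\|\mu_0\wedge\dots\wedge\mu_k\|\leqslant\|\mu_0\|\cdots\|\mu_k\|$, and (\ref{boundary:eqn}) still holds for probabilities. As in Proposition \ref{cycle:prop}, the chain map
$$\Phi(\sigma_0\subset\dots\subset\sigma_k)=\mu_{\sigma_0}\wedge\dots\wedge\mu_{\sigma_k}$$
induces $f_*$, and the rainbow flags contribute at most $v$ to the norm. If a flag has $\kappa(\sigma_i)=\kappa(\sigma_j)$ with $i\neq j$, we may replace the factor $\mu_{\sigma_j}$ by $\mu_{\sigma_j}-\mu_{\sigma_i}$, so its image has norm at most $\varepsilon$. Thus $\|M\|=\|f_*[M]\|\leqslant v+m\varepsilon$, where $m$ is the number of $n$-simplexes of $T'$. Let $\varepsilon$ tend to zero.
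\end{proof}

\subsection{Doubles}
Like \cite{Mar}, we pass to manifolds with boundary through the doubling formula: if $M$ is oriented and each component of $\partial M$ has amenable fundamental group, then $\|DM\|=2\|M\|$. This is a case of Gromov's Additivity Theorem, see \cite[Theorem 3]{BBFIPP}.

\begin{teo} \label{boundary:teo}
Let $M$ have non-empty boundary. If $\pi_1(N)$ has amenable image in $\pi_1(M)$ for each boundary component $N$, then $\|DM\|\leqslant2c(M)$. If each $\pi_1(N)$ is amenable, then $\|M\|\leqslant c(M)$.
\end{teo}
\begin{proof}
Take a simple spine with $c(M)$ vertices. Its two copies form a simple polyhedron in $DM$ with $2c(M)$ vertices, whose complement consists of balls and bicollars $N\times(-1,1)$. The map $\pi_1(N)\to\pi_1(DM)$ factors through $\pi_1(M)$, so its image is amenable. Proposition \ref{amenable:prop} gives the first inequality, and the doubling formula gives the second.
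\end{proof}

\begin{rem} \label{boundary:rem}
In \cite[Theorem 13.1]{Mar} the implication $c(M)=0\Rightarrow\|M\|=0$ is stated under the weaker of the two hypotheses, but the stronger one is needed. Attach 2-handles to $D^4$ to get a simply connected $W$ with hyperbolic boundary. After adding an outer collar, the union of the boundaries of the handles is a simple spine without vertices, so $c(W)=0$. On the other hand, taking boundaries of cycles gives $\|W\|\geqslant\|\partial W\|/5>0$.
\end{rem}

\section{Aspherical and hyperbolic manifolds} \label{consequences:section}
\subsection{Complexity zero}
A cycle of norm zero is the zero cycle. Proposition \ref{cycle:prop} therefore says something even when the Gromov norm vanishes.

\begin{cor} \label{aspherical:cor}
If $M$ is closed and oriented with $c(M)=0$, then $f_*[M]=0$ in $H_n(B\Gamma;\matR)$. In particular, every closed aspherical manifold has positive complexity.
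\end{cor}
\begin{proof}
The first assertion follows from Proposition \ref{cycle:prop}. For the second we may pass to the orientation cover. Then $f$ is a homotopy equivalence and $f_*[M]\neq0$.
\end{proof}

Without torsion there is no need for real coefficients. Recall that a closed $M$ is \emph{inessential} if some map $M\to K(\Gamma,1)$ inducing the identity on $\Gamma$ has image in the $(n-1)$-skeleton.

\begin{cor}
If $M$ is closed, $\Gamma$ is torsion-free, and $c(M)=0$, then $M$ is inessential.
\end{cor}
\begin{proof}
Take a simple spine without vertices. Let $\Sigma$ be the contractible complex whose simplexes are all the finite non-empty sets of regions. Since $\Gamma$ acts freely on the regions, the stabilizer of a simplex is finite, hence trivial. So $\Sigma/\Gamma$ is a $K(\Gamma,1)$. An equivariant colouring is an equivariant simplicial map $\widetilde T'\to\Sigma$. By Proposition \ref{rainbow:prop} no flag is rainbow, so the image lies in the $(n-1)$-skeleton.
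\end{proof}

\begin{rem}
This conclusion is stated in \cite[Theorem 12.2]{Mar} for infinite virtually torsion-free groups, where in general it holds only for a finite cover. Indeed $\matRP^3\#\matRP^3$ has complexity zero \cite{Mat} and infinite dihedral fundamental group, and it is essential because it maps with degree one onto $\matRP^3$.
\end{rem}

\subsection{Hyperbolic manifolds}
Let $v_n$ be the volume of the regular ideal hyperbolic $n$-simplex. Finiteness is deduced from the inequality as in \cite{Mar}.

\begin{cor} \label{hyperbolic:cor}
If $\interior M$ is complete hyperbolic of finite volume, then ${\rm Vol}(\interior M)\leqslant v_n\,c(M)$. For given $n$ and $k$, such interiors with $c(M)\leqslant k$ fall into finitely many homeomorphism types.
\end{cor}
\begin{proof}
The boundary components of $M$ have virtually abelian fundamental groups, so $\|M\|\leqslant c(M)$ by Theorems \ref{norm:teo} and \ref{boundary:teo}. The first assertion follows from the formula ${\rm Vol}(\interior M)=v_n\|M\|$ of Gromov and Thurston, see \cite{Gro, FM}.

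A bound on the volume leaves finitely many homeomorphism types by Gauss--Bonnet when $n=2$, and by Wang's theorem \cite{Wa} when $n\geqslant4$. For $n=3$, finiteness under a bound on the complexity is due to Matveev \cite{Mat}.
\end{proof}

\end{document}
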